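\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cont}{\operatorname{cont}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\subjclass[2020]{05D10, 11B30, 11D72, 11P05}
\keywords{Ramsey theory, diagonal equations, local-global principle}
\title{A two-colour Rado theorem for diagonal polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Ramsey problem for equations $P_1(x_1)+\dots+P_n(x_n)=0$, where the $P_i$ are integer polynomials of degree at most $d$ whose leading coefficients take both signs. We show that if $n\ge Cd^2$ and the constant terms vanish, then every 2-colouring of the positive integers has infinitely many monochromatic solutions. This extends Rado's two-colour theorem from linear equations to all degrees, and both the number of colours and the order $d^2$ are best possible. For arbitrary constant terms we characterise the 2-Ramsey equations in several large classes by local conditions. We also show that for $n\ge Cr^2d^2$ the equation $a_1x_1^d+\dots+a_nx_n^d=0$ is $r$-Ramsey if and only if $a_1x_1+\dots+a_nx_n=0$ is.
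\end{abstract}

\maketitle

\section{Introduction}

An equation is \emph{$r$-Ramsey} if it has infinitely many monochromatic solutions in every $r$-colouring of $\Z^+$. Schur~\cite{Sch} showed that $x+y=z$ is $r$-Ramsey for all $r$. Rado~\cite{Rad} proved two very different theorems about the equation $a_1x_1+\dots+a_nx_n=0$ with nonzero integer coefficients. It is $r$-Ramsey for all $r$ exactly when some nonempty set of coefficients sums to zero. For two colours no such relation is needed: the equation is 2-Ramsey as soon as $n\ge3$ and the coefficients take both signs.

The first theorem has been extended to higher degrees, provided that there are enough variables. Chow, Lindqvist and Prendiville~\cite{CLP} did this for $d$th powers, and Chapman and Chow~\cite{CC} for the values of a polynomial. The nonlinear theory for two colours has centred on equations with two linear variables. Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{CGS} found that $x+y=z^2$ is not 16-Ramsey. Green and Lindqvist~\cite{GL} proved that it is 2-Ramsey but not 3-Ramsey, and Pach~\cite{Pach} gave a combinatorial proof of the positive part. Liu, Pach and S\'andor~\cite{LPS} showed that parity is the only obstruction for $x+y=p(z)$. Baja, Dob\'ak, Kov\'acs, Pach and Pigler~\cite{BDKPP} gave sufficient conditions for $ax+by=p(z)$. These cover the case $\gcd(a,b)=1$, $p(0)=0\ne p'(0)$. They asked whether every failure of 2-Ramseyness in that family is explained by a periodic colouring.

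Here we consider the two-colour problem for the general diagonal equation
\begin{equation}\label{eq}
P_1(x_1)+\dots+P_n(x_n)=0,
\end{equation}
in which every variable may be nonlinear. Throughout, the $P_i$ are nonconstant integer polynomials. The leading coefficients of $P_1,\dots,P_s$ are positive and the others are negative, where $1\le s<n$. After a change of sign one can always arrange that $s\ge n/2$. Three examples show the limits of any general theorem.

\medskip\noindent
\emph{Example} 1. For even $s$, the equation $x_1^2+\dots+x_s^2=z^2+z+1$ has no monochromatic solution when the integers are coloured by parity.

\medskip\noindent
\emph{Example} 2. For $s\ge2$, the equation $s^d(x_1^d+\dots+x_s^d)=z^d$ is not 3-Ramsey. Every solution has $s\le z/\max_i x_i\le s^2$, so we may colour $x$ by $\lfloor\log_s x\rfloor$ modulo 3.

\medskip\noindent
\emph{Example} 3. Let $d=p-1$ with $p$ prime, and let $F(\mathbf x)=\sum_{j=0}^{d-1}p^j\sum_{i=1}^d x_{ij}^d$. The equation $F(\mathbf x)=p^dF(\mathbf y)$ has $d^2$ variables on each side, and it has monochromatic solutions in every periodic colouring. However, $\lfloor v_p(F(\mathbf x))/d\rfloor=\min v_p(x_{ij})$, so every solution satisfies $\min v_p(x_{ij})=\min v_p(y_{ij})+1$. Colouring $x$ by the parity of $v_p(x)$ shows that the equation is not 2-Ramsey.

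\medskip
We now state our main results. The letter $C$ denotes a sufficiently large absolute constant. A polynomial is \emph{intersective} if it has a root modulo every positive integer, as it does when its constant term is zero.

\begin{theorem}\label{thm-rado}
Suppose that $P_1,\dots,P_s$ have degree at most $d$ and that $s\ge Cd^2$. If $P_1+\dots+P_n$ is intersective, then \eqref{eq} is 2-Ramsey.
\end{theorem}

No relation between the coefficients or the degrees is required. By Example~2 a third colour cannot be allowed, and by Example~3 the order $d^2$ cannot be lowered.

Without intersectivity there may be local obstructions, as in Example~1. The next two theorems show that, in large classes of equations, there are no other obstructions. Write $\Zh=\prod_p\Z_p$ for the ring of profinite integers.

\begin{theorem}\label{thm-hasse}
Suppose that either
\begin{enumerate}
\item[(a)] all the $P_i$ have degree $d$ and $n\ge Cd^2$, or
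\item[(b)] all the $P_i$ have degree at most $d$ and $\min(s,n-s)\ge Cd^2$.
\end{enumerate}
Then \eqref{eq} is 2-Ramsey if and only if every 2-colouring of $\Zh$ admits a monochromatic solution in $\Zh$.
\end{theorem}

Let $\cont(P)$ be the greatest common divisor of the nonconstant coefficients of $P$. Under a coprimality condition like that of~\cite{BDKPP}, the obstruction is periodic and the criterion is finite.

\begin{theorem}\label{thm-periodic}
For every $d$ there are positive integers $s_0$ and $g$ with the following property. Suppose that $s\ge s_0$, that $P_1,\dots,P_s$ have degree at most $d$, and that $\cont(P_1),\dots,\cont(P_s)$ are pairwise coprime. Then \eqref{eq} is 2-Ramsey if and only if every 2-colouring of $\Z/g\Z$ admits a monochromatic solution modulo $g$.
\end{theorem}

Our fourth result applies to any fixed number of colours.

\begin{theorem}\label{thm-transfer}
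Suppose that all the $P_i$ have degree $d$, with leading coefficients $a_i$, that $n\ge Cr^2d^2$, and that $P_1+\dots+P_n$ is intersective. If $a_1y_1+\dots+a_ny_n=0$ is $r$-Ramsey, then so is \eqref{eq}.
\end{theorem}

The first three theorems follow from a more technical statement. Let $\phi$ be a colouring of $\Z^+$ with the colours $+$ and $-$. For a colour $c$, let $K_c$ be the set of $\xi\in\Zh$ such that every residue class containing $\xi$ contains infinitely many positive integers of colour $c$. The sets $K_+$ and $K_-$ are closed and cover $\Zh$. The open set $U_c=\Zh\setminus K_{-c}$ is the union of the classes whose large members all have colour $c$.

Given an integer $m$, call a solution $\xi\in K_c^n$ of \eqref{eq} \emph{$c$-flexible} if, for every set $J$ of at most $m$ indices, the sumset $\sum_{i\notin J}P_i(K_c)$ is a neighbourhood of $\sum_{i\notin J}P_i(\xi_i)$. Given residue classes $\cC_i$, call an index $i\le s$ \emph{$c$-rich at level $T$} if at least one eighth of the positive integers $x\in\cC_i$ with $T<P_i(x)\le2T$ have colour $c$.

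\begin{theorem}\label{mainresult}
For every $d$ there is an integer $m=O(d^2)$ with the following property. Suppose that $P_1,\dots,P_s$ have degree at most $d$, that $s\ge8m$, and that $\xi$ is a $c$-flexible solution for the 2-colouring $\phi$. Then \eqref{eq} has infinitely many monochromatic solutions if one of the following conditions holds:
\begin{enumerate}
\item at least $m$ of $\xi_1,\dots,\xi_s$ lie in the closure $\overline{U_c}$;
\item none of $\xi_1,\dots,\xi_n$ lies in $U_c$;
\item for every $q$ there are classes $\cC_i\subseteq\xi_i+q\Zh$ $(1\le i\le n)$ such that, for arbitrarily large $T$, at least $m$ indices are $c$-rich at level $T$, and some $\cC_j$ with $j>s$ contains an integer $x$ of colour $c$ with $2mT\le|P_j(x)|\le T^{1+1/(2d)}$.
\end{enumerate}
\end{theorem}

We record two special cases of the main results.

\begin{corollary}\label{cor-waring}
Let $s\ge Cd^2$, let $a_1,\dots,a_s\in\Z^+$, and let $p\in\Z[z]$ be nonconstant, of any degree, with positive leading coefficient and $p(0)=0$. Then $a_1x_1^d+\dots+a_sx_s^d=p(z)$ is 2-Ramsey.
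\end{corollary}

\begin{corollary}\label{cor-powers}
Let $n\ge Cr^2d^2$ and let $a_1,\dots,a_n$ be nonzero integers. Then $a_1x_1^d+\dots+a_nx_n^d=0$ is $r$-Ramsey if and only if $a_1x_1+\dots+a_nx_n=0$ is $r$-Ramsey.
\end{corollary}

\subsection{Other related work}

Our theorems need many variables, so they do not contain the three-variable results quoted above. Quantitative forms of those results were obtained by Kim, Liu and Pach~\cite{KLP}. Among other nonlinear results for a fixed number of colours, we mention the Rado numbers computed by Myers and Parrish~\cite{MP}, the equations of prescribed degree of regularity constructed by Adhikari and Goswami~\cite{AG}, and the two-colour theorem for Pythagorean triples of Heule, Kullmann and Marek~\cite{HKM}, recently reproved by Leng~\cite{Leng}. The theorems of~\cite{CLP,CC} allow all finite colourings and therefore require Rado's zero-sum condition.

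We borrow several ideas. Looking at a place where the colour switches along a residue class comes from~\cite{Pach,LPS,BDKPP}. The $W$-trick and the weights in Lemma~\ref{lem-ap} are those of Green's transference method~\cite{Gre}, as adapted to polynomials in~\cite{BP,CC}. Salmensuu~\cite{Sal} used that method for sums of dense sets of powers. Making some variables much smaller than the others is also a feature of~\cite{CLP}.

\subsection*{Notation} We write $\Z_p$ for the $p$-adic integers, $v_p$ for the $p$-adic valuation, and $\mu$ for Haar probability measure on $\Z_p$ or $\Zh$. A \emph{class} is a set $a+q\Zh$, and $q_{\cC}$ denotes the modulus of the class $\cC$. A polynomial is intersective exactly when it has a root in $\Zh$. We put $e(\theta)=e^{2\pi i\theta}$ and $\widehat f(\theta)=\sum_x f(x)e(\theta x)$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$.

\subsection*{Organization} Section~\ref{sec-2} contains three lemmas and the proof of Theorem~\ref{mainresult}. The other theorems and the corollaries are proved in Section~\ref{sec-3}, and Section~\ref{sec-4} lists some open questions.

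\section{Proof of Theorem~\ref{mainresult}}\label{sec-2}

We shall use the following known results.

\smallskip\noindent
\emph{Chowla's theorem} \cite[Chapter 2]{Nat}. If $A,B\subseteq\Z/q\Z$ are nonempty, $0\in B$, and the other elements of $B$ are units, then $|A+B|\ge\min(q,|A|+|B|-1)$. Taking $q=p^e$ and letting $e\to\infty$, we obtain, for compact sets $B_i\subseteq\Z_p^\times$,
\begin{equation}\label{chowla}
\sum_i\mu(B_i)\ge1\quad\Longrightarrow\quad\sum_i(B_i\cup\{0\})=\Z_p.
\end{equation}

\noindent
\emph{Kneser's theorem} \cite[Chapter 4]{Nat}. If $A_1,\dots,A_k$ are nonempty subsets of a finite abelian group and $H$ is the stabiliser of their sum, then $|\sum A_i|\ge\sum|A_i|-(k-1)|H|$.

\smallskip\noindent
\emph{Lev's theorem} \cite[Corollary 1]{Lev}. Let $A_1,\dots,A_k\subseteq[0,l]$ be sets of at least $u\ge3$ integers, none contained in a progression of difference greater than 1. If $k\ge2\lceil(l-1)/(u-2)\rceil$, then $\sum A_i$ contains a block of consecutive integers of length $k(u-1)$.

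\smallskip\noindent
\emph{Hua's bound} \cite[Theorem 7.1]{Vau}. If $R\in\Z[x]$ is nonconstant of degree at most $d$ and $\gcd(a,\ell)=1$, then
\begin{equation}\label{hua}
S_R(a/\ell):=\frac1\ell\sum_{x\bmod\ell}e\Big(\frac{aR(x)}\ell\Big)\ll_d\Big(\frac{\ell}{\gcd(\ell,\cont(R))}\Big)^{-1/(2d)}.
\end{equation}

\noindent
\emph{Weyl's inequality} \cite[Proposition 4.3]{GT}. If $R\in\Z[x]$ has degree $k\ge1$ and $|\sum_{x\le X}e(\theta R(x))|\ge\eta X$, then $\|\ell\theta\|\ll_{R,\eta}X^{-k}$ for some positive integer $\ell\ll_{R,\eta}1$.

\smallskip\noindent
\emph{Vinogradov's mean value theorem} \cite{BDG}, \cite[Corollary 1.3]{Woo}. For $t>k(k+1)/2$, the system $\sum_{i\le t}(x_i^j-y_i^j)=0$ $(1\le j\le k)$ has $O(X^{2t-k(k+1)/2})$ solutions in $[1,X]$. The same bound then holds with arbitrary right-hand sides. Summing over the right-hand sides with $j<k$ gives, for every $R\in\Z[x]$ of degree $k$,
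\begin{equation}\label{vmvt}
\int_0^1\Big|\sum_{x\le X}e(\theta R(x))\Big|^{2t}d\theta\ll_{R,t} X^{2t-k}.
\end{equation}

Our first lemma concerns a single prime $p$. For $\xi\in\Z_p$ and an integer $L\ge2$, let $\nu_{\xi,L}$ be the distribution of $\xi+p^ju$, where $u$ is uniform in $\Z_p^\times$ and $j\in[L,L^2)$ is an independent integer chosen with probability proportional to $1/j$.

\begin{lemma}\label{lem-prime}
Let $P_i$ $(i\in I)$ be nonconstant integer polynomials of degree at most $d$, where $|I|\ge32rd^2$, and let $E_i\subseteq\Z_p$ be clopen sets.
\begin{enumerate}
\item[(i)] Let $\xi_i\in\Z_p$, and let $L$ be sufficiently large in terms of $p$, $d$ and the set of pairs $(P_i,\xi_i)$. If every $E_i$ satisfies $\nu_{\xi_i,L}(E_i)\ge1/(2r)$ and meets $\xi_i+p^{L^3}\Z_p$, then
\[\sum_iP_i(E_i)\supseteq\sum_iP_i(\xi_i)+p^{L^3}\Z_p.\]
\item[(ii)] If $p\ge4rd$ divides none of the leading coefficients and every $\mu(E_i)\ge1/r$, then $\sum_iP_i(E_i)=\Z_p$.
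\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a_ih^{k_i}$ be the lowest nonzero term of $P_i(\xi_i+h)-P_i(\xi_i)$. For $j\ge L$ and $u\in\Z_p^\times$, the binomial series gives
\[P_i(\xi_i+p^ju)-P_i(\xi_i)=a_ip^{k_ij}\theta_{ij}(u)^{k_i},\]
where $\theta_{ij}(u)-u$ is a convergent power series with coefficients in $p\Z_p$. Thus $\theta_{ij}$ is an isometry of $\Z_p^\times$, and it preserves measure. The displayed difference has valuation $\ell_i(j)=v_p(a_i)+k_ij$, which lies in $[j,2dj]$.

Let $\rho_{ij}$ be the relative measure of $E_i$ in $\xi_i+p^j\Z_p^\times$, and put $H=\sum_{L\le j<L^2}1/j$. By hypothesis,
\[\sum_{i\in I}\ \sum_{L\le j<L^2}\frac{\rho_{ij}}{\ell_i(j)}\ge\frac1{2d}\cdot\frac{|I|H}{2r}\ge8dH.\]
On the other hand $\sum_{L\le\ell<2dL^2}1/\ell\le2H$. So there is an $\ell<2dL^2<L^3$ for which the $\rho_{ij}$ with $\ell_i(j)=\ell$ sum to at least $4d$. Each $i$ occurs in at most one such pair $(i,j)$.

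Choose $e_i\in E_i\cap(\xi_i+p^{L^3}\Z_p)$ for every $i$. For each of our pairs, put
\[B_i=p^{-\ell}\big(P_i(E_i\cap(\xi_i+p^j\Z_p^\times))-P_i(e_i)\big)\subseteq\Z_p^\times.\]
The $k_i$th power map is at most $2k_i$-to-one on the units modulo any power of $p$, and $\mu(\Z_p^\times)\ge1/2$. Hence $\mu(B_i)\ge\rho_{ij}/(4d)$. By \eqref{chowla}, $\sum_iP_i(E_i)$ contains $\sum_iP_i(e_i)+p^\ell\Z_p$, which contains the required set.

(ii) Choose $e_i\in E_i$. Remove from $E_i$ the fewer than $2d$ classes modulo $p$ on which $P_i'\equiv0$ or $P_i\equiv P_i(e_i)\pmod p$. What remains has measure at least $1/(2r)$. By Hensel's lemma $P_i$ preserves measure on each remaining class, and it is at most $d$-to-one. So $P_i(E_i)-P_i(e_i)$ contains $0$ and a compact set of units of measure at least $1/(2rd)$. Now apply \eqref{chowla}.
\end{proof}

The variables that do the work in Lemma~\ref{lem-prime} change from one prime to another, while the colour must stay the same. The next lemma achieves this by taking majorities one prime at a time. A \emph{pointed cover} $\omega$ consists of a point $\xi^\omega\in\Zh$ and closed sets $F_1^\omega,\dots,F_r^\omega$ whose union is $\Zh$.

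\begin{lemma}\label{lem-local}
Let $\Omega$ be a finite set of pointed covers, and let $\mathcal P$ be a finite set of nonconstant integer polynomials of degree at most $d$. There is a map $\psi:\Omega\to\{1,\dots,r\}$ such that:
\begin{enumerate}
\item[(i)] $\xi^\omega\in F^\omega_{\psi(\omega)}$ for all $\omega\in\Omega$;
\item[(ii)] if $|I|\ge32rd^2$, and $P_i\in\mathcal P$ and $\omega_i\in\psi^{-1}(c)$ for $i\in I$ (repetitions allowed), then $\sum_{i\in I}P_i(F_c^{\omega_i})$ is a neighbourhood of $\sum_{i\in I}P_i(\xi^{\omega_i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M_0$ such that $\xi^\omega+M_0\Zh$ is disjoint from $F_c^\omega$ whenever $\xi^\omega\notin F_c^\omega$. Let $p_1,\dots,p_t$ be the primes that are less than $4rd$, divide $M_0$, or divide a leading coefficient in $\mathcal P$. Choose $L\ge M_0$ so large that Lemma~\ref{lem-prime}(i) applies from $L$ onwards to these primes, polynomials and points. Put $L_a=L^{3^a}$. Choose successively positive integers $N_1,\dots,N_t$ with
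\begin{equation}\label{Nj}
\sum_{j=1}^t\frac r{N_j}\prod_{i<j}2N_i<\frac1{|\Omega|},
\end{equation}
and set $M=\prod_{j\le t}p_j^{L_{N_j+1}}$.

Let $q$ be a multiple of $M$, with prime factors $p_1,\dots,p_t,p_{t+1},\dots,p_{t'}$. Put $G_j=\Z_{p_1}\times\dots\times\Z_{p_j}$, so that $G_0$ is a single point. Choose $a_j\in\{1,\dots,N_j\}$ for $j\le t$ uniformly and independently at random.

Fix $\omega$ for the moment, and write $\xi$ for $\xi^\omega$ or any of its $p$-adic components. Give each class modulo $q$ a colour $c$ such that the class meets $F_c^\omega$. This defines a colouring $f_{t'}$ of $G_{t'}$. For $j>t$, call a clopen set $E\subseteq\Z_{p_j}$ \emph{large} if $\mu(E)\ge1/r$. For $j\le t$, call it large if
\[\nu_{\xi,L_{a_j}}(E)\ge\frac1{2r}\qquad\text{and}\qquad E\cap(\xi+p_j^{L_{a_j+1}}\Z_{p_j})\neq\emptyset.\]
We define partial colourings $f_j$ of $G_j$ by downward induction. For $u\in G_{j-1}$, let $f_{j-1}(u)$ be the least $c$ for which $\{x:f_j(u,x)=c\}$ is large, if there is such a $c$. Each $f_j$ depends only on residues modulo $q$, and it does not depend on $a_1,\dots,a_j$. Also $f_t$ is defined everywhere.

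For $j\le t$, let $\lambda_j$ be the average of the measures $\nu_{\xi,L_a}$ on $\Z_{p_j}$ over $1\le a\le N_j$. Let $\beta_j$ be the probability that $f_j(u)$ is undefined, where $u$ has distribution $\lambda_1\times\dots\times\lambda_j$ and is independent of the $a_i$. Then $\beta_t=0$, and we claim that
\begin{equation}\label{beta}
\beta_{j-1}\le2N_j\beta_j+r/N_j.
\end{equation}
Expose $u\in G_{j-1}$ and $a_{j+1},\dots,a_t$. By Markov's inequality, except with probability at most $2N_j\beta_j$, the set where $f_j(u,\cdot)$ is undefined has $\lambda_j$-measure at most $1/(2N_j)$. It then has $\nu_{\xi,L_a}$-measure at most $1/2$ for every $a\le N_j$. So for every such $a$ some colour $c_a$ has $\nu_{\xi,L_a}$-measure at least $1/(2r)$. If $c_a=c_{a'}$ for some $a'>a$, then this colour also occurs in $\xi+p_j^{L_{a+1}}\Z_{p_j}$, and so it is large when $a_j=a$. At most $r$ values of $a$ have no such $a'$. This proves \eqref{beta}.

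By \eqref{Nj} and \eqref{beta} we have $\beta_0<1/|\Omega|$. Hence we can fix $a_1,\dots,a_t$ so that $f_0$ is defined for every $\omega$. Let $\psi_q(\omega)$ be its value.

If $\psi_q(\omega)=c$, we can choose coordinates one at a time from the successive large sets, and so obtain a point of colour $c$ that is congruent to $\xi^\omega$ modulo $M_0$. Then $F_c^\omega$ meets $\xi^\omega+M_0\Zh$, so $\psi_q$ satisfies (i).

Next let $P_i$ and $\omega_i$ be as in (ii) for $\psi_q$, and let $y\in\sum_iP_i(\xi^{\omega_i})+M\Zh$. We choose points $u_i\in G_{t'}$ one coordinate at a time, keeping every initial segment of $u_i$ in colour $c$ for the colourings attached to $\omega_i$. At the $j$th step the permitted values form a large set for every $i$. By Lemma~\ref{lem-prime} we can choose them so that $\sum_iP_i(u_i)=y$ holds in $\Z_{p_j}$. At the end the class of $u_i$ modulo $q$ meets $F_c^{\omega_i}$, and therefore
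\[y\in\sum_iP_i(F_c^{\omega_i})+q\Zh.\]
Some map $\psi$ equals $\psi_q$ for infinitely many factorials $q$. The sumset above is compact and $M$ does not depend on $q$, so this map satisfies (ii).
\end{proof}

The last lemma finds long progressions in sums of polynomial values. Their common difference may depend on the polynomials in any way. This is what allows the number of summands to be independent of the coefficients.

\begin{lemma}\label{lem-ap}
For $0<\delta\le1/2$ there is an integer $b=O(\delta^{-2}d^2)$, with $b\ge64d^2$, such that the following holds. Let $P_1,\dots,P_b$ be nonconstant integer polynomials of degree at most $d$, let $\cC_i$ be classes, and let $\alpha_i\ge1$. Then there is a positive integer $q'$ such that, for all sufficiently large $T$, whenever each $A_i$ is a subset of relative density at least $\delta$ in
\[\{x\in\cC_i\cap\Z^+:\ \alpha_iT<|P_i(x)|\le(\alpha_i+1)T\},\]
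the sumset $\sum_iP_i(A_i)$ contains all the integers of some class modulo $q'$ in some interval of length $3T$.
\end{lemma}

\begin{proof}
After linear substitutions we may assume that every $\cC_i$ is $\Zh$. Put $t=d^2+1$ and $\Delta=\lceil21/\delta\rceil$. We use $2\Delta^2$ groups of $t+1$ indices. Any further summands only translate the progression.

\smallskip
\emph{Step 1.} Consider the first $t$ indices of a group, and put $X_i=T^{1/\deg P_i}$. Then $|A_i|\gg X_i$ and $A_i\subseteq[1,O(X_i)]$. By H\"older's inequality and \eqref{vmvt}, the equation $\sum P_i(x_i)=\sum P_i(y_i)$ has $O(T^{-1}\prod X_i^2)$ solutions with $x_i,y_i\in A_i$. By the Cauchy--Schwarz inequality, the sum $H$ of these $t$ sets $P_i(A_i)$ has at least $\kappa T$ elements. Here $\kappa>0$ does not depend on $T$ or on the sets $A_i$.

\smallskip
\emph{Step 2.} Let $P$, $A$ and $\alpha$ belong to the last index of the group. We find an integer $D$, independent of $T$, such that $H+P(A)$ contains a translate of $D\cdot S$, where $S$ is a set of at least $\delta N/10$ integers in an interval of length $2N$, and $N=T/D$.

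Changing the signs of $P$ and $H$ if necessary, assume that $P$ has positive leading coefficient. Put $\varepsilon=(\delta/10)\sqrt{\kappa/(3t)}$. Take $w$ large in terms of $P$, $d$ and $\varepsilon$, and put $W=\prod_{p\le w}p$ and $D=W^j$, where $j$ is large in terms of $w$, $P$ and $\delta$. The same $D$ can be used for all the groups.

For $y\in\Z$ let $E=E(y)=\gcd(P'(y),D)$, and call $y$ \emph{good} if $E^2W\mid D$. If $y$ is good, then $E(\cdot)$ is constant on the class of $y$ modulo $D/E$. So the good integers are partitioned into finitely many such classes. Their density tends to 1 as $j\to\infty$, because $P'$ has finitely many roots in each $\Z_p$. Hence $A$ has relative density at least $\delta/2$ in one of these classes, say that of $y\in[0,D)$. The polynomial
\[R(x)=\frac{P(y+xD/E)-P(y)}D\]
has integer coefficients. Its linear coefficient is coprime to $W$, and its higher coefficients are divisible by $W$. Its leading coefficient has no prime factor greater than $w$.

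Let $\mathcal N$ be the interval of $z$ with $\alpha T<Dz+P(y)\le(\alpha+1)T$, which has length $N$. Define $\nu$ on $\Z$ by $\nu(R(x))=R'(x)$ for positive integers $x$ with $R(x)\in\mathcal N$, and by $\nu=0$ elsewhere. We claim that, for large $T$,
\begin{equation}\label{decay}
\sup_\theta|\widehat\nu(\theta)-\widehat{1_{\mathcal N}}(\theta)|\le\varepsilon N.
\end{equation}
By partial summation and Weyl's inequality, both transforms are at most $\varepsilon N/2$ in absolute value unless $\theta=a/\ell+\beta$ with $\gcd(a,\ell)=1$, $\ell=O(1)$ and $\beta=O(1/N)$. For such $\theta$, splitting the sums into classes modulo $\ell$ gives
\[\widehat\nu(\theta)-\widehat{1_{\mathcal N}}(\theta)=\big(S_R(a/\ell)-1_{\ell=1}\big)\int_{\mathcal N}e(\beta z)\,dz+o(N).\]
The bracket vanishes if $\ell=1$. It also vanishes if $\ell$ has a prime factor $p\le w$, because $R$ permutes the residues modulo every power of $p$. Otherwise $\ell>w$ and $\ell$ is coprime to $\cont(R)$, so the bracket is $O_d(w^{-1/(2d)})$ by \eqref{hua}. This proves \eqref{decay}.

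Let $f$ be the restriction of $\nu$ to the points $R(x)$ with $y+xD/E\in A$. We have $\sum\nu\sim N$. Since $\alpha\ge1$, the nonzero values of $\nu$ differ by a factor of at most 2. Hence $\sum f\ge\delta N/5$. As $H$ lies in an interval of length $tT$, there is an $h_0$ such that $H'=\{z\in[0,N]\cap\Z:h_0+Dz\in H\}$ has at least $\kappa N/t$ elements.

Let $S$ be the support of $f*1_{H'}$. It lies in an interval of length $2N$, and $h_0+P(y)+D\cdot S\subseteq H+P(A)$. By \eqref{decay}, Parseval's identity and the Cauchy--Schwarz inequality,
\[\frac{\delta N}5|H'|\le\sum_{z\in S}(\nu*1_{H'})(z)\le|S||H'|+\varepsilon N\sqrt{|S||H'|}.\]
Since $|S|\le3N\le3t|H'|/\kappa$, the last term is at most $\delta N|H'|/10$. Thus $|S|\ge\delta N/10$.

\smallskip
\emph{Step 3.} For each group, the greatest common divisor of the differences of its set $S$ is at most $\Delta$. So it takes the same value $g$ for $2\Delta$ of the groups. Translate these $2\Delta$ sets to start at 0, divide them by $g$, and apply Lev's theorem. We get a block of consecutive integers of length at least $2\Delta(\delta N/10-1)\ge4N$. Hence $\sum P_i(A_i)$ contains a progression of difference $gD$ that spans an interval of length at least $4T$. We may take $q'=D\cdot\Delta!$.
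\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainresult}]
Take $b$ from Lemma~\ref{lem-ap} with $\delta=1/8$, and put $m=5b+2$. Call $q$ a \emph{modulus} of the $c$-flexible solution $\xi$ if
\[\sum_{i\notin J}P_i(K_c)\supseteq\sum_{i\notin J}P_i(\xi_i)+q\Zh\qquad\text{whenever }|J|\le m.\]
Such a $q$ exists, and its multiples are also moduli.

\bigskip
\textbf{Claim 1.} Let $q$ be a modulus of $\xi$, and fix classes $\cC_i\subseteq\xi_i+q\Zh$ for $i\le s$. Suppose that $T$ is sufficiently large and that at least $m$ indices are $c$-rich at level $T$. Let $Z$ be a set of at most two indices. Then every integer $N\in[2bT,4bT]$ with $N\equiv\sum_{i\notin Z}P_i(\xi_i)\pmod q$ can be written as $\sum_{i\notin Z}P_i(x_i)$ with all the $x_i$ of colour $c$.

\smallskip
\textbf{Proof.} Choose a set $B$ of $b$ rich indices outside $Z$, and apply Lemma~\ref{lem-ap} with $\alpha_i=1$. There are finitely many choices of $B$, so we may use a single $q'$ for all of them, and we may assume that $q\mid q'$. We obtain a class $\rho$ modulo $q'$ and an interval $[\gamma,\gamma+3T]$, all of whose common integers have the form $\sum_{i\in B}P_i(x_i)$ with $x_i\in\cC_i$ of colour $c$. In particular $\rho\equiv\sum_{i\in B}P_i(\xi_i)\pmod q$. These sums lie in $(bT,2bT]$, so $\gamma>0$ and $\gamma+T/2\le N$.

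Each of the remaining rich indices outside $Z$, of which there are at least $4b$, supplies a value $P_i(x_i)\in(T,2T]$ with $x_i\in\cC_i$ of colour $c$. Subtract such values from $N$ one at a time until the remainder $N'$ is at most $\gamma+5T/2$. Then $N'\ge\gamma+T/2$, and at most $4b$ values have been used.

Let $J$ consist of $Z$, $B$ and the indices just used. Then $|J|\le m$ and $N'-\rho\equiv\sum_{i\notin J}P_i(\xi_i)\pmod q$. Since $q$ is a modulus, there are positive integers $x_i$ $(i\notin J)$ of colour $c$ with $\sum_{i\notin J}P_i(x_i)\equiv N'-\rho\pmod{q'}$. Only their residues modulo $q'$ matter, so we can take them from a finite set that does not depend on $T$. For large $T$, the integer $N'-\sum_{i\notin J}P_i(x_i)$ then lies in $[\gamma,\gamma+3T]$ and in the class $\rho$. It is therefore represented by the indices in $B$. $\qed$

\bigskip
In each of the next three claims we construct monochromatic solutions with an arbitrarily large coordinate.

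\bigskip
\textbf{Claim 2.} Condition (1) is sufficient.

\smallskip
\textbf{Proof.} Let $q$ be a modulus. For $m$ indices $i\le s$ we can choose $\cC_i\subseteq\xi_i+q\Zh$ so that all its large members have colour $c$. These indices are $c$-rich at every large level. Take a large $x_n\equiv\xi_n\pmod q$ of colour $c$, and apply Claim~1 with $Z=\{n\}$, $N=-P_n(x_n)$ and $T=N/(2b)$. $\qed$

\bigskip
\textbf{Claim 3.} Condition (2) is sufficient.

\smallskip
\textbf{Proof.} Now every $\xi_i$ lies in $K_+\cap K_-$. By Claim~2 we may assume that fewer than $m$ of $\xi_1,\dots,\xi_s$ lie in $\overline{U_c}$. Apply Lemma~\ref{lem-local} to the other points $\xi_i$ with $i\le s$, using the cover $F_c=\overline{U_c}$, $F_{-c}=K_{-c}$. By part (i) of that lemma they all receive the colour $-c$. Since $s-2m\ge64d^2$, part (ii) shows that $\xi$ is also $(-c)$-flexible.

Let $q$ be a modulus for both colours, and put $\cC_i=\xi_i+q\Zh$. Both colours occur infinitely often in $\cC_n$, so there are arbitrarily large $k\in\cC_n$ with $\phi(k)\ne\phi(k+q)$. Put $T=|P_n(k)|/(2b)$. Then both $|P_n(k)|$ and $|P_n(k+q)|$ lie in $[2bT,4bT]$. Every index $i\le s$ is rich at level $T$ for at least one colour, so some colour $c'$ has at least $m$ rich indices. Let $x_n$ be whichever of $k$ and $k+q$ has colour $c'$. Claim~1, applied to $c'$, completes $x_n$ to a monochromatic solution. $\qed$

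\bigskip
\textbf{Claim 4.} Condition (3) is sufficient.

\smallskip
\textbf{Proof.} By Claim~3 we may assume that $\xi_w\in U_c$ for some $w$. Let $q$ be a modulus, and fix a class $\cC\subseteq\xi_w+q\Zh$ whose large members have colour $c$. Take the classes $\cC_i$, a large $T$, and $j$ and $x$ as in (3).

If $w>s$, choose $x_w\in\cC$ with $-P_w(x_w)\in[2bT,4bT]$, and apply Claim~1 with $Z=\{w\}$.

If $w\le s$, put $N_0=-P_j(x)$, so that $N_0\ge8bT$. Up to height $N_0$, consecutive values of $P_w$ on $\cC$ differ by $O(N_0^{1-1/d})=o(T)$. So there is a positive $x_w\in\cC$ with $N=N_0-P_w(x_w)\in[2bT,4bT]$. As $P_w(x_w)\ge4bT$, the integer $x_w$ is large and has colour $c$. Apply Claim~1 with $Z=\{w,j\}$, and put $x_j=x$. $\qed$

\bigskip
Claims 2--4 together prove the theorem.
\end{proof}

\section{Proofs of the main results}\label{sec-3}

In this section $m$ is the integer given by Theorem~\ref{mainresult}.

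\begin{proof}[Proof of Theorem~\ref{thm-rado}]
Let $\phi$ be a 2-colouring, and let $\xi\in\Zh$ be a root of $P_1+\dots+P_n$. Apply Lemma~\ref{lem-local} to the single pointed cover $(\xi;K_+,K_-)$ and the polynomials $P_1,\dots,P_s$, and let $c$ be the resulting colour. Since $s-m\ge64d^2$, the solution $(\xi,\dots,\xi)$ is $c$-flexible. If $\xi\in U_c$, then condition (1) of Theorem~\ref{mainresult} holds. Otherwise condition (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hasse}]
A colouring of $\Zh$ without monochromatic solutions restricts to such a colouring of $\Z^+$. Conversely, assume the condition on $\Zh$. By Tychonoff's theorem there is a finite set $\Xi\subseteq\Zh$, every 2-colouring of which admits a monochromatic solution. Suppose for a contradiction that $\phi$ is a 2-colouring of $\Z^+$ with only finitely many monochromatic solutions. We may assume that $s\ge n/2$. Write $k_i=\deg P_i$.

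We view $\phi$ on a doubly logarithmic scale. For each class $\cC$ and colour $c$, let $\sigma^c_{\cC}$ be the measure on $\mathbb R$ that gives mass $q_{\cC}/(x\log x)$ to the point $\log\log x$, for every integer $x\ge3$ of colour $c$ in $\cC$. For a bounded interval $E$ we have $(\sigma^+_{\cC}+\sigma^-_{\cC})(u+E)\to|E|$ as $u\to\infty$. So every sequence tending to infinity has a subsequence $(u_\ell)$ along which
\[\sigma^c_{\cC}(u_\ell+E)\longrightarrow\int_Eh^c_{\cC}(u)\,du\qquad\text{for all }\cC,\ c,\ E,\]
where $h^c_{\cC}\ge0$ and $h^+_{\cC}+h^-_{\cC}=1$. We call such a family $h=(h^c_{\cC})$ a \emph{profile}. In the weak-$*$ topology the profiles form a nonempty compact metrisable space, on which $\mathbb R$ acts continuously by translation.

Next we define a density $\rho^c(\cC)$ of each colour in each class. In case (a), fix one profile $h$ and a common Lebesgue point $u_0$ of all its functions, and put $\rho^c(\cC)=h^c_{\cC}(u_0)$. In case (b), fix an ergodic translation-invariant probability measure on the space of profiles, and put $\rho^c(\cC)=\mathbb E\int_0^1h^c_{\cC}(u)\,du$. In both cases $\rho^++\rho^-=1$, and $\rho^c(\cC)>0$ implies that $\cC$ contains infinitely many integers of colour $c$.

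Let $F_c$ be the set of $\zeta\in\Zh$ such that every class containing $\zeta$ has a subclass $\cC$ with $\rho^c(\cC)\ge1/2$. The sets $F_+$ and $F_-$ are closed, they cover $\Zh$, and $F_c\subseteq K_c$. Lemma~\ref{lem-local}, applied to this cover and the points of $\Xi$, gives a colouring $\psi$ of $\Xi$. Let $\xi\in\Xi^n$ be a solution that has colour $c$ under $\psi$. Then $\xi\in F_c^n$ and $\xi$ is $c$-flexible.

Condition (3) of Theorem~\ref{mainresult} must fail for some $q$, and hence for all its multiples. In case (b) we choose $q$ so that it also fails for the equation multiplied by $-1$. Choose classes $\cC_i\subseteq\xi_i+q\Zh$ with $\rho^c(\cC_i)\ge1/2$. For any profile $h$, define
\[A(u)=\frac1s\sum_{i\le s}h^c_{\cC_i}(u-\log k_i),\qquad B(u)=\frac1{n-s}\sum_{j>s}h^c_{\cC_j}(u-\log k_j).\]
Put $\eta=\log(1+1/(2d))$.

\bigskip
\textbf{Claim.} Let $E$ and $E'$ be compact intervals with $E'-E\subseteq(0,\eta)$. If $\int_EA>|E|/4$, then $B=0$ almost everywhere on $E'$.

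\smallskip
\textbf{Proof.} Let $(u_\ell)$ be a sequence defining $h$. For $i\le s$, let $r_i(T)$ be the proportion of colour $c$ among the positive integers $x\in\cC_i$ with $T<P_i(x)\le2T$. Consider the integral of $r_i(T)$ with respect to $\log\log T$. A large integer $x\in\cC_i$ of colour $c$ contributes $(1+o(1))q_{\cC_i}/(x\log x)$ to it, and does so at $\log\log T=\log\log x+\log k_i+o(1)$. Hence
\[\int_Er_i\big(\exp\exp(u_\ell+u)\big)\,du\longrightarrow\int_Eh^c_{\cC_i}(u-\log k_i)\,du.\]
So for large $\ell$ there is a $T$ with $\log\log T\in u_\ell+E$ and $\sum_{i\le s}r_i(T)>s/4$. At least $s/8\ge m$ indices are then $c$-rich at level $T$.

Suppose that $\int_{E'}B>0$. Then for large $\ell$ there are $j>s$ and $x\in\cC_j$ of colour $c$ with $\log\log|P_j(x)|\in u_\ell+E'$. As $E'-E$ is a compact subset of $(0,\eta)$, this gives $2mT\le|P_j(x)|\le T^{1+1/(2d)}$ for large $\ell$, contrary to the choice of $q$. $\qed$

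\bigskip
In case (a), the point $u_1=u_0+\log d$ is a Lebesgue point of both $A$ and $B$, and both are at least $1/2$ there. The Claim then fails for $E=[u_1-2\varepsilon,u_1-\varepsilon]$ and $E'=[u_1+\varepsilon,u_1+2\varepsilon]$ with $\varepsilon$ small. This is a contradiction.

In case (b), the Claim implies the following for every profile. If $u$ is a Lebesgue point of $A$ with $A(u)>1/4$, then $B=0$ almost everywhere on $(u,u+\eta)$. By symmetry the same holds with $A$ and $B$ interchanged. So at a common Lebesgue point either one of $A$ and $B$ vanishes or both are at most $1/4$. Thus $A+B\le1$ almost everywhere.

By translation invariance and the choice of the $\cC_i$, both $\mathbb E\int_0^1A$ and $\mathbb E\int_0^1B$ are at least $1/2$. They therefore equal $1/2$, and almost every profile satisfies $A+B=1$ almost everywhere. Consider such a profile. If $A(u)>1/4$ at a Lebesgue point $u$, then $A=1$ almost everywhere on $(u,u+\eta)$, and by iteration on $(u,\infty)$. So the averages $V^{-1}\int_0^VA$ either tend to 1 or never exceed $1/4$. But by Birkhoff's ergodic theorem they tend to $1/2$ almost surely. This is again a contradiction.
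\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-periodic}]
The condition is clearly necessary. For sufficiency we begin with a statement about sumsets.

\bigskip
\textbf{Claim.} For every $\delta>0$ there are $s_\delta$ and $g_\delta$, depending only on $d$ and $\delta$, with the following property. If $F\subseteq\Zh$ is closed with $\mu(F)\ge\delta$, and $I\subseteq\{1,\dots,s\}$ has at least $s_\delta$ elements, then $\sum_{i\in I}P_i(F)$ is a union of classes modulo $g_\delta$.

\smallskip
\textbf{Proof.} Let $B$ be a set of $t=2d+2$ indices in $I$. By coprimality we have $\prod_{i\in B}\gcd(\ell,\cont(P_i))\le\ell$ for all $\ell$. So by \eqref{hua}, for any $q$, the number of solutions of $\sum_{i\in B}P_i(x_i)\equiv\sum_{i\in B}P_i(y_i)\pmod q$ is
\[q^{2t-1}\sum_{\ell\mid q}\ \sum_{a\in(\Z/\ell\Z)^\times}\ \prod_{i\in B}|S_{P_i}(a/\ell)|^2\ll_dq^{2t-1}\sum_{\ell\ge1}\ell^{1-(t-1)/d}\ll_dq^{2t-1}.\]
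By the Cauchy--Schwarz inequality, $\sum_{i\in B}P_i(F)$ meets at least $\kappa q$ classes modulo $q$, where $\kappa=\kappa(d,\delta)>0$. Take $k=\lceil2/\kappa\rceil$ disjoint sets $B$. By Kneser's theorem, the sum of their sumsets in $\Z/q\Z$ has a stabiliser of index at most $k$. Further summands preserve this invariance. As $q$ is arbitrary and the sumset is compact, we may take $s_\delta=kt$ and $g_\delta=k!$. $\qed$

\bigskip
Put $\delta=1/(2g_{1/2})$, $g=g_{1/2}g_\delta$ and $s_0=8mg+s_{1/2}+s_\delta$. Assume that every 2-colouring of $\Z/g\Z$ admits a monochromatic solution, and let $\phi$ be a 2-colouring of $\Z^+$. We first find a colour $c$ and a divisor $g'$ of $g$ such that:
\begin{enumerate}
\item[(i)] some $\xi\in K_c^n$ solves \eqref{eq} modulo $g'$;
\item[(ii)] $\sum_{i\notin J}P_i(K_c)$ is a union of classes modulo $g'$ whenever $|J|\le mg$.
\end{enumerate}
If $K_+$ and $K_-$ both have measure at least $\delta$, take $g'=g$. Give each class modulo $g$ a colour $c$ for which it meets $K_c$, and use a monochromatic solution. If instead $\mu(K_{-c})<\delta$ for some $c$, then $\mu(K_c)\ge1/2$ and $K_c$ meets every class modulo $g_{1/2}$. In that case take $g'=g_{1/2}$, and use any solution modulo $g'$.

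By (ii), a solution modulo $g'$ in $K_c^n$ can be turned into an exact solution in $K_c^n$ while keeping any $mg$ prescribed coordinates. Also by (ii), every exact solution in $K_c^n$ is $c$-flexible. If $U_c$ is empty, condition (2) of Theorem~\ref{mainresult} now applies.

Otherwise choose $\zeta\in U_c\subseteq K_c$, and take $g$ disjoint $m$-element subsets of $\{1,\dots,s\}$. By the pigeonhole principle, some nonempty union $J$ of these subsets satisfies $\sum_{i\in J}(P_i(\zeta)-P_i(\xi_i))\equiv0\pmod g$. Replace $\xi_i$ by $\zeta$ for $i\in J$, and adjust the other coordinates to obtain an exact solution. It satisfies condition (1) of Theorem~\ref{mainresult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}]
Let $\phi$ be an $r$-colouring, and let $\xi\in\Zh$ be a root of $P_1+\dots+P_n$. By weak compactness there is a sequence of numbers $X\to\infty$ along which
\[\frac{q_{\cC}}X\,\#\{x\in\cC\cap\Z^+:\ \phi(x)=c,\ x/X\in E\}\longrightarrow\int_Eh^c_{\cC}(\tau)\,d\tau\]
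for all classes $\cC$, colours $c$ and bounded intervals $E\subseteq(0,\infty)$. Here $h^c_{\cC}\ge0$ and $\sum_ch^c_{\cC}=1$. From now on $X$ is a large member of this sequence. Choose $\lambda>0$ so that, for every $y\in\Z^+$, the point $\tau_y=\lambda y^{1/d}$ is a Lebesgue point of all the $h^c_{\cC}$. Almost every $\lambda$ has this property.

Let $F_c^y$ be the set of $\zeta\in\Zh$ such that every class containing $\zeta$ has a subclass $\cC$ with $h^c_{\cC}(\tau_y)\ge1/r$. For each $y$, the sets $F_1^y,\dots,F_r^y$ are closed and cover $\Zh$. By compactness there is a finite set of positive integers, every $r$-colouring of which has a monochromatic solution of the linear equation. Apply Lemma~\ref{lem-local} to the pointed covers $(\xi;F_1^y,\dots,F_r^y)$ with $y$ in this set. We obtain $y_1,\dots,y_n$ with $\sum a_iy_i=0$ whose pointed covers all receive the same colour $c$.

Take $b$ from Lemma~\ref{lem-ap} with $\delta=1/(2r)$. Since $n-b-1\ge32rd^2$, there is a $q$ with
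\begin{equation}\label{absorb}
\sum_{i>b+1}P_i(F_c^{y_i})\supseteq\sum_{i>b+1}P_i(\xi)+q\Zh.
\end{equation}
For $i\le b+1$ we have $\xi\in F_c^{y_i}$, so we can choose $\cC_i\subseteq\xi+q\Zh$ with $h^c_{\cC_i}(\tau_{y_i})\ge1/r$.

Put $Y_i=a_i(\tau_{y_i}X)^d$, so that $\sum_iY_i=0$. Put $T=\varepsilon X^d$, where $\varepsilon>0$ is fixed and sufficiently small. For $i\le b+1$ and integers $|j|\le b+1$, consider the positive integers $x\in\cC_i$ with
\[jT<|P_i(x)|-|Y_i|\le(j+1)T.\]
As $X\to\infty$, the ratios $x/X$ range over an interval of length $\asymp\varepsilon$ within $O(\varepsilon)$ of the Lebesgue point $\tau_{y_i}$. So for large $X$ a proportion at least $1/(2r)$ of these integers have colour $c$.

Apply Lemma~\ref{lem-ap} to the indices $i\le b$, with $j=0$ and $\alpha_i=|Y_i|/T$, which is at least 1 and does not depend on $X$. We obtain a fixed $q'$, which we may take divisible by $q$, a class $\rho$ modulo $q'$, and a number $\gamma$. Every integer of the class $\rho$ within $3T/2$ of $\gamma$ has the form $\sum_{i\le b}P_i(x_i)$ with $x_i\in\cC_i$ of colour $c$. Moreover $\rho\equiv\sum_{i\le b}P_i(\xi)\pmod q$ and $|\gamma-\sum_{i\le b}Y_i|\le bT$. Using a suitable $j$, we can now choose $x_{b+1}\in\cC_{b+1}$ of colour $c$ with
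\[\Big|\gamma+P_{b+1}(x_{b+1})+\sum_{i>b+1}Y_i\Big|\le T.\]

By \eqref{absorb} there are $\zeta_i\in F_c^{y_i}$ with $\sum_{i>b+1}P_i(\zeta_i)\equiv-\rho-P_{b+1}(x_{b+1})\pmod{q'}$. The class of $\zeta_i$ modulo $q'$ has a subclass $\cC$ with $h^c_{\cC}(\tau_{y_i})>0$. It therefore contains an integer $x_i=(\tau_{y_i}+o(1))X$ of colour $c$, and then $P_i(x_i)=Y_i+o(T)$. These errors are uniform, since there are only finitely many classes modulo $q'$. Thus $-\sum_{i>b}P_i(x_i)$ lies in the class $\rho$ and within $3T/2$ of $\gamma$, so it is represented by the first $b$ variables. This gives a monochromatic solution with all coordinates of order $X$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor-waring} and~\ref{cor-powers}]
The first corollary is a special case of Theorem~\ref{thm-rado}. In the second, neither equation has positive solutions unless both signs occur. If they do, one implication is Theorem~\ref{thm-transfer}. For the other, given an $r$-colouring $\phi$, apply the hypothesis to the colouring $x\mapsto\phi(x^d)$.
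\end{proof}

\section{Concluding remarks}\label{sec-4}

Among the equations \eqref{eq} with many variables, one family is not fully characterised by our results. It consists of the equations in which the degrees are unequal, one sign occurs only a few times, and neither the intersectivity hypothesis of Theorem~\ref{thm-rado} nor the coprimality hypothesis of Theorem~\ref{thm-periodic} holds. We do not know whether the criterion of Theorem~\ref{thm-hasse} remains valid for them.

It is also natural to ask the question of~\cite{BDKPP} in our setting: may the colourings of $\Zh$ in Theorem~\ref{thm-hasse} be taken to be periodic? Theorem~\ref{thm-periodic} gives a positive answer for coprime contents and sufficiently many variables, while Example~3 shows that periodic colourings do not suffice with $d^2$ variables on each side. Finally, we have not tried to optimise $C$, and it would be interesting to know the exact number of variables needed in Theorem~\ref{thm-rado}, already for $d=2$.

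\begin{thebibliography}{99}

\bibitem{AG} S. D. Adhikari and S. Goswami, Homogeneous patterns in Ramsey theory, arXiv:2501.17203.

\bibitem{BDKPP} Z. Baja, D. Dob\'ak, B. Kov\'acs, P. P. Pach and D. Pigler, Towards characterizing the 2-Ramsey equations of the form $ax+by=p(z)$, arXiv preprint, September 2022.

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three, \emph{Ann. of Math.} 184 (2016), 633--682.

\bibitem{BP} T. D. Browning and S. Prendiville, A transference approach to a Roth-type theorem in the squares, \emph{Int. Math. Res. Not.} (2017), 2219--2248.

\bibitem{CC} J. Chapman and S. Chow, Generalised Rado and Roth criteria, arXiv:2210.04347.

\bibitem{CLP} S. Chow, S. Lindqvist and S. Prendiville, Rado's criterion over squares and higher powers, \emph{J. Eur. Math. Soc.} 23 (2021), 1925--1997.

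\bibitem{CGS} P. Csikv\'ari, K. Gyarmati and A. S\'ark\"ozy, Density and Ramsey type results on algebraic equations with restricted solution sets, \emph{Combinatorica} 32 (2012), 425--449.

\bibitem{Gre} B. Green, Roth's theorem in the primes, \emph{Ann. of Math.} 161 (2005), 1609--1636.

\bibitem{GL} B. Green and S. Lindqvist, Monochromatic solutions to $x+y=z^2$, \emph{Canad. J. Math.} 71 (2019), 579--605.

\bibitem{GT} B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, \emph{Ann. of Math.} 175 (2012), 465--540.

\bibitem{HKM} M. J. H. Heule, O. Kullmann and V. W. Marek, Solving and verifying the Boolean Pythagorean triples problem via cube-and-conquer, in \emph{Theory and Applications of Satisfiability Testing -- SAT 2016}, Springer, 2016, 228--245.

\bibitem{KLP} J. Kim, H. Liu and P. P. Pach, Optimal bounds on the polynomial Schur's theorem, arXiv:2404.00794.

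\bibitem{Leng} J. Leng, A new proof of two-color partition regularity of Pythagorean triples, arXiv:2609.34676.

\bibitem{Lev} V. F. Lev, Consecutive integers in high-multiplicity sumsets, \emph{Acta Math. Hungar.} 129 (2010), 245--253; arXiv:0806.4580.

\bibitem{LPS} H. Liu, P. P. Pach and C. S\'andor, Polynomial Schur's theorem, arXiv:1811.05200.

\bibitem{MP} K. Myers and J. Parrish, Some nonlinear Rado numbers, \emph{Integers} 18B (2018), A6.

\bibitem{Nat} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, 1996.

\bibitem{Pach} P. P. Pach, Monochromatic solutions to $x+y=z^2$ in the interval $[N,cN^4]$, \emph{Bull. London Math. Soc.} 50 (2018), 1113--1116.

\bibitem{Rad} R. Rado, Studien zur Kombinatorik, \emph{Math. Z.} 36 (1933), 424--480.

\bibitem{Sal} J. Salmensuu, A density version of Waring's problem, arXiv:2003.04918.

\bibitem{Sch} I. Schur, \"Uber die Kongruenz $x^m+y^m\equiv z^m \pmod p$, \emph{Jahresber. Deutsch. Math.-Verein.} 25 (1916), 114--117.

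\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, second edition, Cambridge University Press, 1997.

\bibitem{Woo} T. D. Wooley, Nested efficient congruencing and relatives of Vinogradov's mean value theorem, \emph{Proc. London Math. Soc.} 118 (2019), 942--1016.

\end{thebibliography}

\end{document}
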